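# On element orders in covers of finite almost simple groups of Lie type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *spectrum* $\omega(G)$ of a finite group $G$ is the set of orders of its elements. A *proper cover* of $G$ is a finite group $H$ such that $H/K\simeq G$ for some $K\ne1$. If no proper cover of $G$ has spectrum $\omega(G)$, then $G$ is *recognizable among covers*.

Grechkoseeva [Gr15] established this property for the symplectic and orthogonal groups and for the exceptional groups that were then open. Grechkoseeva and Skresanov completed the classification for simple groups. Call a Mersenne prime $q$ *special* if $q^2-q+1$ is prime.

**Theorem A** ([GS, Corollary 1]). *A nonabelian simple group is recognizable among covers unless it is $U_5(2)$, ${}^3D_4(2)$, or $U_3(q)$ with $q$ a special Mersenne prime. These groups are not.*

The whole recognition problem is now solved for simple groups [GSV], and attention has turned to almost simple groups. Their covers have been studied for symmetric groups [ZM], for sporadic socles (see [MM]), and for some series of small rank, most recently in [GV]. Theorem A says little here, because a new element order in a cover of the socle may be the order of an outer automorphism.

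We treat all almost simple groups of Lie type. Let $S\le G\le\operatorname{Aut}S$, where $S$ is a simple group of Lie type in characteristic $p$. Put $I=\operatorname{Inndiag}S$ and $D=(G\cap I)/S$. Let $\Gamma$ be the extension of $I$ by the graph automorphisms that come from automorphisms of the algebraic group. Let $\mathcal E$ consist of the exceptions in Theorem A together with
$$U_3(3).2,\qquad L_3(4).2^2,\qquad U_4(2).2 .$$

**Theorem 1.1.** *Suppose that $G\notin\mathcal E$ and that $V$ is an irreducible $\mathbb F_rG$-module with $\omega(V\rtimes G)=\omega(G)$. Then one of the following holds:*

*(a) $S$ acts trivially on $V$, and $r$ divides $|D|$;*

*(b) $S=O_8^+(q)$ acts trivially on $V$, and $r$ divides $|G\cap\Gamma:G\cap I|$;*

*(c) $S=L_4(q)$ or $U_4(q)$, $r=p$ is odd, and $D\neq1$.*

A group fails to be recognizable among covers exactly when such a module $V$ exists [Gr15, Lemma 2.3]. Hence we obtain the following.

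**Corollary 1.2.** *Let $G\notin\mathcal E$ and $G\cap I=S$. If $S=O_8^+(q)$, assume also that $G\cap\Gamma=S$. Then $G$ is recognizable among covers.*

The restriction on diagonal automorphisms is necessary, and we have the following criterion.

**Theorem 1.3.** *No group in $\mathcal E$ is recognizable among covers. A group $G\notin\mathcal E$ is not recognizable among covers if and only if $\omega(V\rtimes G)=\omega(G)$ for some irreducible $G/S$-module $V$. This condition is equivalent to:*

*(1) $2m\in\omega(G)$ for all odd $m\in\omega(S)$, if $S$ is $L_2(q)$, $L_4(q)$, $U_4(q)$, $E_7(q)$, symplectic, or orthogonal other than $O_8^+(q)$;*

*(2) $D\neq 1$, if $S=L_n(q)$ or $U_n(q)$, where $n\ge3$ and $n-1$ is not a power of $p$.*

For $O_8^+(q)$, and for $E_6^\pm(q)$ and the remaining linear and unitary groups with $D\ne1$, we leave the criterion in terms of $G/S$-modules. Section 5 shows that each of (a), (b), (c) occurs.

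As in [Gr15], the proof splits according to the characteristic of $V$.

**Proposition 1.4.** *In Theorem 1.1, let $r=p$. Then either $S$ acts faithfully and (c) holds, or $S=O_8^+(2)$ and (b) holds.*

**Proposition 1.5.** *In Theorem 1.1, let $r\ne p$. Then (a) or (b) holds.*

The use of Frobenius subgroups and minuscule weights, and several of our test elements, come from [Za1, Gr11, Gr15]. The switching of weights for $L_4^\pm(q)$ adapts [GS]. For $G=PGL_n^\pm(q)$, part (2) of Theorem 1.3 can be read off from [Bu1]. Our arguments for $r=2$ with $S$ acting trivially are related to the study of prime graphs in [GKY].

## 2. Preliminaries

We use the notation of [At], with $L_n^+=L_n$, $L_n^-=U_n$ and $E_6^-={}^2E_6$. The group $S$ is defined over a field of order $q=p^f$, and we put $d=|I:S|$ and $\Omega=\omega(\operatorname{Aut}S)$. We regard $L_3(2)$, $S_4(2)'$, ${}^2G_2(3)'$, $G_2(2)'$, $S_4(3)$ as $L_2(7)$, $L_2(9)$, $L_2(8)$, $U_3(3)$, $U_4(2)$. The $r$-part of an integer $m$ is $m_r$, and $\Phi_j$ is the $j$th cyclotomic polynomial.

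Modules are taken over the algebraic closure $\mathbb F$ of $\mathbb F_r$ unless stated otherwise. Put $N_g=1+g+\dots+g^{|g|-1}$, and call $g$ *good* on $V$ if $N_gV\ne0$. The equality $\omega(V\rtimes G)=\omega(G)$ means that
$$r|g|\in\omega(G)\quad\text{for every }g\in G\text{ that is good on }V.\tag{$*$}$$
An $r'$-element is good exactly when it has a nonzero fixed vector.

**Lemma 2.1.** *(1) Let $g$ normalize an abelian $r'$-group $K$, and let $W_\chi\ne0$ be an eigenspace of $K$ in a $K\langle g\rangle$-module $W$. If a generator of the stabilizer of $\chi$ in $\langle g\rangle$ is good on $W_\chi$, then $g$ is good on $W$. In particular, $g$ is good if $\langle g\rangle$ is semiregular on $K\setminus\{1\}$ and $K$ acts nontrivially.*

*(2) If an $r$-element $g$ has Jordan blocks of sizes $a$ on $W$ and $b$ on $W'$, with $a+b>|g|$, then $g$ is good on $W\otimes W'$.*

*Proof.* In (1), the translates of $W_\chi$ are independent. In (2), the composite $J_a\hookrightarrow\mathbb F\langle g\rangle\twoheadrightarrow J_b$ is nonzero and factors through a free module. So it lies in $N_g\operatorname{Hom}(J_a,J_b)$. ∎

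**Lemma 2.2.** *Let $r\ne p$. Let $Q$ be a $p$-group with $|Q/Z(Q)|=u^2$, whose irreducible modules that are nontrivial on $Z(Q)$ have dimension $u$. Let a cyclic group $C$ of order $u+1$ centralize $Z(Q)$ and act semiregularly on $Q/Z(Q)$. Then any extension $W$ of such a module to $QC$ is a quotient of $\mathbb FC$ of dimension $u$. If $\langle g\rangle<C$, then $g$ is good on every $Q\langle g\rangle$-module on which $Z(Q)$ acts nontrivially.*

*Proof.* The elements of a transversal to $Z(Q)$ form a basis of $\operatorname{End}W$, which $C$ permutes up to scalars. So $\dim\operatorname{End}_CW=1+(u^2-1)/(u+1)=u$, and $W$ is a cyclic $C$-module. If $\langle g\rangle<C$, then $\dim N_g\mathbb FC\ge2$, whence $N_gW\ne0$. Every irreducible $Q\langle g\rangle$-module nontrivial on $Z(Q)$ is the restriction of some such $W$. ∎

For $S=L_n^\varepsilon(q)$, let $T_{n-1}$ and $T_n$ be the cyclic maximal tori of $I$ of orders $q^{n-1}-\varepsilon^{n-1}$ and $(q^n-\varepsilon^n)/(q-\varepsilon)$. The greatest common divisor of $|T_{n-1}\cap G|$ and $|T_n\cap G|$ is $|D|$.

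**Lemma 2.3.** *Let $r\ne p$. Each of the following cyclic groups acts semiregularly on a nontrivial abelian $p$-subgroup of the group named:*

- *$T_{n-1}$ in $PGL_n(q)$, and $T_n$ in $PGU_n(q)$ for even $n$;*
- *a group of order $(q^j-1)_{2'}$ in $Sp_{2j}(q)$ or $\Omega^+_{2j}(q)$, for odd $j\ge3$;*
- *a torus of order $(q^{n-1}+1)(q-1)$ in $\operatorname{Inndiag}O_{2n}^-(q)$;*
- *in $SL_n(q)$, a group of order $q^j-1$ for $j<n-1$, and one whose order is the largest divisor of $q^{n-1}-1$ coprime to $(n,q-1)$.*

*For odd $n$, let $U$ be the unipotent radical of the stabilizer of a maximal isotropic subspace in $PGU_n(q)$. Let $C\le T_{n-1}$ have order $q+1$. If $g\in T_{n-1}$ and $C\not\le\langle g\rangle$, then $g$ is good on every faithful $U\langle g\rangle$-module.*

*Proof.* For $SL_n(q)$ see [Gr15, Lemma 2.5]. For $PGL_n(q)$ and $O_{2n}^-(q)$, use the unipotent radical of a point stabilizer. In the other cases, use the centre of the unipotent radical of the stabilizer of a maximal singular subspace. It has a subgroup $K$ on which a Singer cycle $x$ acts with eigenvalue $x^{1+q}$.

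In the last assertion, $T_{n-1}/C$ is semiregular on $K$. Take an eigenspace $W_\chi$ of $K$ with $\chi\ne1$; it is $U$-invariant. The group $Z(U)$ is generated by the centres of $C$-invariant Sylow $p$-subgroups of natural subgroups $SU_3(q)$. One of these centres is nontrivial on $W_\chi$, so Lemmas 2.2 and 2.1 apply. ∎

**Lemma 2.4** ([TZ, Theorem 1.1]). *Let $r\ne p$, and let $X$ be one of the simple groups ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$, $G_2(q)$, ${}^3D_4(q)$. On a nontrivial irreducible $X$-module, a semisimple element $g$ of prime power order has minimal polynomial of degree $|g|$. The only possible exception is $|g|=109$ in ${}^2F_4(8)$.*

Now let $r=p$. By Steinberg's theorems, an irreducible $S$-module is the restriction of a product $\bigotimes_sL(\lambda_s)^{(p^s)}$ with $\lambda_s$ restricted. We call $L(\lambda_s)$ its *factors*. The *class* of a factor is the coset of $\lambda_s$ modulo the root lattice. Suppose that the root system is simply laced, or is of type $B_n$ or $C_n$ with $p$ odd. By Premet's theorem [Pr], each factor then has all the minuscule (or zero) weights of its class. This gives the following.

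**Lemma 2.5.** *Under this assumption, a semisimple element has a nonzero fixed vector if it has eigenvalue $1$ on the minuscule module of each nonzero class that occurs.*

## 3. Orders of outer elements

The group $\operatorname{Aut}S/\Gamma$ is cyclic. Let $k(g)$ be the order of $g\Gamma$. Write $I=\overline S_\sigma$, where $\overline S$ is an adjoint algebraic group of rank $\ell$.

**Lemma 3.1.** *Let $k=k(g)>1$ and $u=q^{1/k}$. Then $\langle g\rangle\cap\Gamma$ embeds in the analogue of $\Gamma$ for a group with the same root system and field parameter $u$. In particular, $|\langle g\rangle\cap I|_{p'}\le(u+1)^\ell$. The same holds with $k$ replaced by any divisor $k_0>1$. If $k_0$ is a power of a prime $s$, the smaller group can be chosen with the same twist as $S$, up to a diagram symmetry of order $s$.*

*Proof.* A suitable power of $g$ is induced by a Steinberg endomorphism $\tau$ with parameter $q^{1/k_0}$, and $\tau$ commutes with $\langle g\rangle\cap\Gamma$. In the last case, choose this power to be an $s$-element. ∎

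For types $B_2$, $F_4$, $G_2$, the smaller group may be a Suzuki or Ree group over the field of order $u^2$.

Let $z_m=z_m(q)$ be an odd prime modulo which $p$ has order $fm$. By Zsigmondy's theorem it exists if $fm\ge3$ and $(p,fm)\ne(2,6)$, and it is coprime to $f$. We put $z_6(2)=9$ and $z_3(4)=z_1(64)=7$.

For groups depending on a sign $\varepsilon$, let $t_m$ be the number $z_j$ modulo which $\varepsilon q$ has order $m$. For odd $m\ge3$, put $t_m^*=z_m(q)z_m(\sqrt q)$ if $\varepsilon=+$ and $f$ is even, and $t_m^*=t_m$ otherwise. We do not use $t_3^*$ for $q=4$, $\varepsilon=+$.

Suppose that a genuine primitive divisor $z_m$ divides $|g|$ and $k(g)$ divides $f$. By Lemma 3.1, $j=mk(g)$ is *admissible*, that is, it is the order of an eigenvalue of an automorphism of the root system. The admissible numbers are as follows.

| Type | Admissible $j$ |
|---|---|
| $A_{n-1}$ | $j\le n$, or $j\le 2n$ with $j\equiv2\pmod4$ |
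| $B_n,C_n,D_n$ | $j\le n$, or $j\le2n$ even; also $12$ for triality-twisted $D_4$ |
| $G_2$ | $1,2,3,6$ |
| $F_4$ | $1,2,3,4,6,8,12$ |
| $E_6$ | $1,\dots,6,8,9,10,12,18$ |
| $E_7$ | $1,\dots,10,12,14,18$ |
| $E_8$ | $1,\dots,10,12,14,15,18,20,24,30$ |

**Lemma 3.2.** *Let $g\in\Gamma\setminus I$ and $x\in\langle g\rangle\cap I$.*

*(1) In type $A$, the element $x$ is* real*: it lifts to a matrix conjugate to its inverse.*

*(2) In type $D$, if $g^2\in I$ and $x$ is semisimple of odd order, then $x$ has eigenvalue $1$ on the natural module (up to triality).*

*(3) In type $D_4$, if $g^3\in I$ and $p\ne3$, then $z_4$ does not divide $|x|$.*

*Proof.* (1) The element $g^2$ is the image of a matrix $yy^{-\top}$.

(2) Otherwise $g$ preserves a maximal singular sum of eigenspaces of $x$, and so is a proper similitude.

(3) We may assume that $g$ is semisimple and $|x|=z_4$. Then $x$ is conjugate into a maximal torus of $G_2$, so its eigenvalues are $1,1,a^{\pm1},b^{\pm1},(ab)^{\pm1}$. An element of order $z_4$ with eigenvalue $1$ has eigenvalues $1,1,1,1,\xi^{\pm1},\xi^{\pm q}$, which are not of this form. ∎

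Assertions of the form $m\notin\Omega$ will be checked in three steps. Lemma 3.1 restricts $k(g)$, and Lemma 3.2 deals with $\Gamma\setminus I$. For $I$ we use the known tori, centralizers and spectra [Bu1, Bu2, De, DF, DM, GLS]. If $m=r^am'$ with $m'$ coprime to $|\operatorname{Aut}S:I|$, only $r$-elements of $\operatorname{Aut}S/I$ matter. Facts about individual small groups are taken from [At].

**Lemma 3.3.** *Let $S=L_n^\varepsilon(q)$ and $g\in\operatorname{Aut}S$. Then $g$ is conjugate into $T_j$ in each of the following cases:*

*(1) $j\in\{n-1,n\}$ is odd, $j\ge3$, and $t_j^*$ divides $|g|$;*

*(2) $j=n\ge4$ is even, $p$ is odd, $S\ne U_4(3)$, and $2|T_n\cap S|$ divides $|g|$;*

*(3) $n=3$, $j=2$, $q\ge3$, and $r|T_2\cap S|$ divides $|g|$ for a prime $r\ne p$.*

*Proof.* It suffices to show that $g\in I$.

(1) Elements of order $t_j$ are not real, so no power of $g$ lies in $\Gamma\setminus I$. By admissibility, $k(g)$ is a power of $2$. This settles $\varepsilon=-$. If $\varepsilon=+$ and $k(g)>1$, then $PGL_n^\pm(\sqrt q)$ has an element of order $t_j^*$, which requires $n\ge2j$.

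(2) We may assume that $g$ centralizes an element of order $t_n$ in $T_n$. If $g\notin I$, admissibility shows that some power of $g$ lies in $\Gamma\setminus I$. This power acts on $T_n$ as $a\mapsto a^{-(\varepsilon q)^{n/2}}$. For $n\ge6$ it inverts the elements of order $t_{n/2}$, although $t_{n/2}$ divides $|g|$. For $n=4$ we find that $|g|$ divides $2(q^2+1)$. Then $q+\varepsilon\le d$, so $S=U_4(3)$.

(3) If $g\in\Gamma\setminus I$, then $|g|_{p'}\le2_{p'}(q+1)$. If $k=k(g)>1$, then $|g|_{p'}\le(2k)_{p'}(q^{1/k}+1)^2$. Both bounds are less than $r(q^2-1)/d$. ∎

**Lemma 3.4.** *In the following cases, where $r\ne p$, every $r$-element of $\operatorname{Aut}S$ has order at most $(q^m-1)_r$:*

*(1) $r=2$; $S=L_n^\pm(q)$ with $n$ odd, or $S_{2n}(q)$ or $O_{2n}^\pm(q)$ with $n\ge3$; $m$ is the largest power of $2$ less than $n$.*

*(2) $r$ is odd and divides $q+1$; $S=U_n(q)$ with $n$ odd; $m/2$ is the largest power of $r$ less than $n$. Also $r$ is odd and divides $q-1$, $S=U_3(q)$, $m=2$.*

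*(3) $(S,r,m)$ is $(E_7(q),2,4)$, $(E_8(q),3,6)$ or $(E_6^\pm(q),3,6)$. Also $S=E_6^\pm(q)$, $r>3$, and $m\in\{3,6,12\}$ is the order of $q$ modulo $r$.*

*Proof.* If $q=u^k$ with $k$ a power of $r$, then $(q^m-1)_r=k(u^m-1)_r$. By Lemma 3.1, it therefore suffices to bound the orders of $r$-elements of $\Gamma$.

(1) For $PGL_n^\pm(q)$ the bound follows from the degrees of the eigenvalues. An eigenvalue of a real $2$-element is either of order dividing $q\pm1$ or not Galois conjugate to its inverse. So real $2$-elements have order at most $(q^m-1)_2/2$, which handles $\Gamma\setminus I$.

Next consider a $2$-element that is a similitude with multiplier $\lambda$. An eigenvalue $a$ of degree $j\ge4$ over $\mathbb F_q$ is not conjugate to $\lambda/a$, so $j\le n$. If $j=n$, then the $(q^m-1)_2$th power of the element is scalar.

(2) This follows from the structure of the tori of $PGU_n(q)$.

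(3) The exponent of a maximal torus divides a product of distinct $\Phi_j(q)$ of total degree at most $\ell$. The bounds follow by taking $r$-parts. ∎

## 4. Proof of Theorem 1.1

We may take $V$ to be an irreducible $\mathbb FG$-module satisfying $(*)$. Let $V_0$ be an irreducible $S$-submodule. By Theorem A and [ZM], we may assume that $G\ne S$ and $S\not\simeq A_5,A_8$. In particular, $S\ne U_3(3),U_4(2)$.

First let $G={}^2F_4(2)$, whose maximal element orders are $12,13,16,20$. If $S$ acts trivially, we get a new order $13r$, or $26$ if $r=13$. Otherwise the Frobenius subgroups $5^2{:}12$ and $3^2{:}8$ give a new order $12r$, or $40$ if $r=5$. So we exclude this group.

### Proof of Proposition 1.4

Here $r=p$, and $V_0$ may be trivial. We use two observations.

**Lemma 4.1.** *Let $x\in S$ be semisimple and $W=C_V(x)\ne0$. Let a $p$-element $y\in C_G(x)$ generate a group semiregular on an abelian $p'$-subgroup $K\le C_G(x)$. If $K$ acts nontrivially on $W$, then $p|x||y|\in\omega(G)$. Otherwise $p|xa|\in\omega(G)$ for all $a\in K$.*

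This follows at once from Lemma 2.1.

**Lemma 4.2.** *If $p=2$, then $V_0$ is not a product $M_1\otimes M_2$ of nontrivial modules each invariant under the stabilizer of $V_0$ in $G$.*

*Proof.* Let $g\in G$ be a $2$-element of largest order, and let $g_0$ generate the stabilizer of $V_0$ in $\langle g\rangle$. Each $M_i$ extends to a faithful $S\langle g_0\rangle$-module. Their product is the only irreducible $S\langle g_0\rangle$-module lying over $V_0$. On each $M_i$, the element $g_0$ has a Jordan block of size greater than $|g_0|/2$. So $g_0$ is good on the homogeneous component of $V_0$, by Lemma 2.1(2). Hence $g$ is good on $V$, contrary to $(*)$. ∎

**Exceptional groups.** Let $S$ be ${}^2G_2(q)$, $G_2(q)$ with $q$ odd, $F_4(q)$, ${}^2F_4(q)$ or $E_8(q)$. Every semisimple element has a fixed vector [GT, Theorem 1.3]. But $pz_m\notin\Omega$ for $m=6,6,8,12,30$ respectively.

In $E_7(q)$, an element of order $z_{18}$ lies in a Levi subgroup of type $E_6$, so it has a fixed vector by Lemma 2.5. But $pz_{18}\notin\Omega$. For ${}^2B_2(q)$, trivial action gives the new order $2z_1$. Faithful action gives the new order $8$, by a Frobenius subgroup with complement of order $4$.

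In $E_6^\varepsilon(q)$, all semisimple elements of $Spin_{10}^\varepsilon(q)$ have fixed vectors. If $p$ is odd, then $pz_8\notin\Omega$. If $p=2$ and $q+\varepsilon>1$, then $2z_8(q+\varepsilon)\notin\Omega$. Indeed, the involution of such an element would be a graph automorphism. Its centralizer embeds in $F_4(q)$, where elements of order $z_8$ have centralizer of order $q^4+1$. For ${}^2E_6(2)$, the only factor has class zero, and $38\notin\Omega$.

Let $S=G_2(q)$ or ${}^3D_4(q)$ with $q\ge4$ even. Take $x$ in a long root subgroup $SL_2(q)$, of order $t=z_2$, or $t=7$ if $q=8$. Lemma 2.5 applied to $SL_3(q)$ shows that $W=C_V(x)\ne0$. The element $x$ centralizes $L=SL_2(q)$ or $SL_2(q^3)$ respectively. If $L$ acts nontrivially on $W$, then $4t\in\omega(G)$. Otherwise $2tc\in\omega(G)$, where $c=z_1$ or $z_3$ respectively ($c=9$ or $19$ if $q=8$). These numbers are not in $\omega(S)$. For $q\ne8$, the prime $t$ does not divide the order of the group over $\sqrt q$, so they are not in $\Omega$. For $q=8$, the outer elements of $\operatorname{Aut}G_2(8)$ have orders dividing $21$ or $72$, and $\operatorname{Out}{}^3D_4(8)$ is a $3$-group; the conclusion is the same.

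Let $G={}^3D_4(2).3$. An element $x\in G_2(2)$ of order $7$ has a fixed vector, and $C_G(x)=7\times(7{:}3)$. By Lemma 2.1, either an element of order $21$ has a fixed vector or a Sylow $7$-subgroup does. In the latter case, take an element of order $7$ with centralizer $7\times L_3(2)$. Elements of order $3$ have fixed vectors in all $L_3(2)$-modules in characteristic $2$. So in both cases we obtain the new order $42$.

Let $S={}^3D_4(q)$ with $q$ odd. An element $x\in G_2(q)$ of order $q^2-1$ has a fixed vector. In ${}^3D_4(u)$, an order divisible by $p$ has $2$-part less than $(u^2-1)_2$. So by Lemma 3.1, an element whose order is divisible by $p(q^2-1)$ has no nontrivial unipotent power. Admissibility of $2k$ then forces $p=3$, and $G$ contains the graph automorphism $\gamma$ centralizing $G_2(q)$.

The torus $C_S(x)$ has a subgroup $K$ of order $q^2\pm q+1$ on which $\langle\gamma\rangle$ is semiregular. By Lemma 4.1, some $g\in G$ has order $9(q^2-1)$ or $3(q^2-1)|K|$. Here $k(g)$ is coprime to $3$, since $z_1z_2$ is not an element order in type $D_4$ over $q^{1/3}$. As $g$ has no unipotent part, $|g|_3=3$, and the $3$-part of $g$ is a graph automorphism. Its centralizer embeds in $G_2(q)$, where elements of order $|K|$ are self-centralizing. So $q^2-1$ divides $k(g)$, which is impossible.

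**The groups $L_2(q)$.** Put $k=|G:G\cap I|$. If $k=1$, then $q$ is odd, and some involution in a four-group has a fixed vector; but $2p\notin\omega(G)$. If $q=8$, we get the new order $4$ or $14$.

Otherwise $pz_2\notin\Omega$, so $S$ acts faithfully. The normalizer in $G$ of a subgroup of order $z_2$ contains an element of order $2k$ acting faithfully on that subgroup. This element is good. However $2kp\notin\omega(G)$, since a $p$-singular element of $I$ has order $p$.

**The groups $L_n^\varepsilon(q)$, $n$ odd.** An element $x$ of order $t_{n-1}$ has eigenvalue $1$, and its other eigenvalues form inverse pairs. So it has eigenvalue $1$ on all exterior powers, and $W=C_V(x)\ne0$. If $p$ is odd and $n\ge5$, we are done, since $pt_{n-1}\notin\Omega$.

Let $p$ be odd and $n=3$. An element of order $q+\varepsilon$ in $SL_2(q)$ has a fixed vector. So some $g\in G$ has order $p(q+\varepsilon)$, and $g\notin I$. Apply Lemma 3.1 to $z_2$ if $\varepsilon=+$, and to $z_1$ if $\varepsilon=-$. It shows that $k=k(g)$ equals $1$ in the first case and is a power of $2$ in the second. Thus $g^k\in\Gamma\setminus I$.

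A real $p$-singular element has order dividing $2p$, so $q+\varepsilon$ divides $4k$. This leaves $L_3(3)$, $U_3(9)$ and $U_3(5)$. In the first two groups $9,3t_3\notin\Omega$, which contradicts $(*)$ because of the Frobenius subgroup $t_3{:}3$. For $U_3(5)$, the only factor has class zero, and $35\notin\Omega$.

Let $p=2$, $S\ne L_3(8)$, and $e=f(n-1)$. The normalizer of $T=T_{n-1}$ in $\operatorname{Aut}S$ induces on $T$ maps $a\mapsto a^{\pm2^i}$, with kernel $T$. The order of $2$ modulo $|x|$ has the same odd part as $e$. Hence $C_{\operatorname{Aut}S}(x)/T$ is a cyclic $2$-group, whose involution acts as $a\mapsto a^{\pm2^{e/2}}$.

Let $y$ be a $2$-element of largest order in $C_G(x)$. Then $2|x||y|\notin\omega(G)$, and so $y\ne1$. Let $K$ be the subgroup of $T\cap G$ inverted by the involution of $\langle y\rangle$. If $K\neq1$, then $2|x||K|\notin\omega(G)$, contrary to Lemma 4.1. The same argument works for $L_3(8)$ with $|x|=9$ and $|K|=7$, as the elements outside $\Gamma$ have orders dividing $18$, $21$ or $24$.

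The equality $K=1$ holds only for $S=L_3(4)$ with $D=1$. Since $G\notin\mathcal E$, we then have $G=S\langle y\rangle$ with $y$ a graph involution, and $14,20\notin\omega(G)$. If $V_0$ is $y$-invariant, its factors are self-dual and of class zero, which gives $14$. Otherwise $y$ acts nontrivially on $W$, which gives $20$.

**The groups $L_n^\varepsilon(q)$, $n\ge6$ even.** Let $n\ge8$ and $S\ne U_8(2)$. Write $\{n/2-1,n/2\}=\{a,b\}$ with $a$ odd. Take $x=\operatorname{diag}(x_a,x_b,1)$, where $x_j\in SL_j^\varepsilon(q)$ has order $t_j$. The eigenvalues of $x_b$ form inverse pairs and $b+1\ge n/2$, so $x$ has a fixed vector. Counting eigenvalues shows that every element of order $t_at_b$ is regular and not real. For $\varepsilon=+$, no such element lies in $PGL_n^\pm(\sqrt q)$, since $a+2b>n$. Hence $pt_at_b\notin\Omega$.

For $U_8(2)$ there is one factor, and by duality its class $c$ satisfies $0\le c\le4$. If $c\le1$, use an element of order $43$. Otherwise use $\operatorname{diag}(A,\lambda B,\mu)$, where $A\in GU_3(2)$ has order $9$ and $B\in SU_4(2)$ has order $5$. Take $\lambda=1$, $\mu=(\det A)^{-1}$ if $c$ is even, and $\lambda=\mu=\det A$ if $c=3$. These elements have fixed vectors. Elements of orders $43$ and $45$ are regular and not real, so $86,90\notin\Omega$.

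Let $n=6$ and $q+\varepsilon>2$. The element $\operatorname{diag}(x_3,x_2,1)$ with $|x_3|=t_3$ and $|x_2|=q+\varepsilon$ has a fixed vector. So some $g\in G$ has order $pt_3(q+\varepsilon)$. If $k(g)>1$, then $\varepsilon=+$ and $k(g)=2$; but $t_3z_2$ is not an element order in $PGL_6^\pm(\sqrt q)$. If $g\in\Gamma\setminus I$, its $t_3$-part is real and therefore regular, and $|g|$ divides $2(q^3-\varepsilon)$. If $g\in I$, then $|g|_{p'}$ divides $q^3-\varepsilon$. Both are impossible.

For $U_6(3)$, the only factor has even class. So an element of order $13$ has a fixed vector, but $39\notin\Omega$. For $U_6(2)$ the class is $0$ or $3$. Class $0$ gives the new order $22$. In class $3$, an element $x\in SU_4(2)$ of order $5$ is killed by a weight that is nonzero on the torus of the centralizing $SL_2$. So the involutions of $SU_2(2)$ act nontrivially on $C_V(x)$, which gives the new order $20$.

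**The groups $L_4^\varepsilon(q)$, $q\ge4$ even.** By Lemma 4.2, the nontrivial factors all have odd class or all have even class. In the first case an element of order $t_3^*$ has a fixed vector, contrary to Lemma 3.3(1). For $L_4(4)$ use instead the order $21$, which is not real and does not occur in $L_4^\pm(2)$.

In the second case an element $x$ of order $z_4$ has a fixed vector. Its centralizer in $\operatorname{Aut}S$ is $T_4.2$, where the involution inverts the subgroup of order $q+\varepsilon$. Lemma 4.1 gives a contradiction as before.

**Symplectic groups, $q$ odd.** Let $S=S_{2n}(q)$. Choose $z=z_{2n-2}$ if $q^{n-1}\equiv1\pmod4$, and $z=z_{n-1}$ otherwise. Then $z$ divides a number $q^{n-1}\pm1\equiv2\pmod4$. Take $(a,b)\in Sp_{2n-2}(q)\times Sp_2(q)$ with $|a|=z$ and $|b|=4$.

The number of factors of nonzero class is even, and each has the weights $\pm e_n$. So $V_0$ has a weight $ce_n$ with $4\mid c$, and $4pz\in\omega(G)$. An element of $I$ whose order is divisible by $pz$ has order dividing $p(q^{n-1}\pm1)$. Admissibility excludes outer elements, except when $n=k(g)=2$. In that case the $z$-part is regular in the smaller group, so $p$ does not divide $|g|$.

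**Orthogonal groups, $q$ odd.** Let $S=O_{2n+1}(q)$ or $O^\pm_{2n+2}(q)$ with $n\ge3$. By Lemma 2.5, all semisimple elements of a Levi subgroup $SL_n^\pm(q)$ have fixed vectors. For $n\ne4$, define $m$ as follows:

- $m=z_n$ if $n$ is odd;
- $m=z_3z_6$ if $n=6$;
- $m=z_az_b$ if $n\ge8$ is even, where $a+b=n$ and $a>b\ge3$ are odd and coprime.

Elements of order $m$ are regular. So $pm\notin\omega(G)$, unless $p=3$, $S=O_8^+(q)$ and, up to conjugacy, $G$ contains the triality $\gamma$.

In that case take $x\in C_S(\gamma)=G_2(q)$ of order $z_6$. Its centralizer in $\operatorname{Aut}S$ is $T.Sym_3$, where $T$ is a torus of order $(q^3+1)(q+1)$. Also $\langle\gamma\rangle$ is semiregular on $K=[T\cap S,\gamma]\ne1$, and $|K|$ divides $(q+1)^2$. The $3$-elements of $T.Sym_3$ have order $3$ and centralizer of order $3\Phi_6(q)$. This contradicts Lemma 4.1.

For $O_9(q)$, one of the groups $SL_4^\pm(q)$ contains an element of order $m=z_4(q^2-1)_2$. In $I$, an order divisible by $pz_4$ has $2$-part less than $(q^2-1)_2$. An outer element has $k(g)=2$, and its $z_4$-part is regular in the smaller group. So $pm\notin\Omega$.

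**The groups $O_{2n}^\varepsilon(q)$ with $n=3,5$ and $q$ odd.** Recall that $O_6^\varepsilon(q)=L_4^\varepsilon(q)$. If no factor has half-spin class, we get the new order $pz_{2n-2}$. If no factor has vector class, we get $pt_n$. So both kinds occur. The number of half-spin factors is even, so $f\ge3$.

Put $\alpha=(e_1+\dots+e_n)/2$ and $\beta=\alpha-e_n$. The half-spin classes contain $\{\alpha,-\beta\}$ and $\{-\alpha,\beta\}$, and the vector class contains $\pm(\alpha-\beta)$. Thus $V_0$ has weights $\mu=i\alpha+j\beta$ with $d\mid i-j$. Changing the choice in a half-spin factor adds $\pm p^s(1,1)$ to $(i,j)$. Changing it in a vector factor adds $\pm2p^s(1,-1)$. So we can make $i$ and $j$ even. If $d=4$, we can in addition prescribe either $i\bmod4$ or $i-j\bmod8$.

The spin group has a maximal torus $T$ consisting of the triples $(x,a,b)$ of values of $(e_1,\alpha,\beta)$ such that
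$$x^{q^{n-1}-1}=a^{q-\varepsilon}=b^{q-\varepsilon}=1,\qquad ab=x^{(q^{n-1}-1)/(\varepsilon q-1)} .$$

Let $n=5$ and $(q-\varepsilon)_2\le4$. Take $i,j$ divisible by $(q-\varepsilon)_2$. Then $\mu$ vanishes on the $\{2,z_4\}$-part of $T$, so $pz_4(q^4-1)_2\in\omega(G)$. Outer elements with $k(g)>1$ are excluded as for $O_9(q)$. A similitude of projective order $(q^4-1)_2$ has eight simple eigenvalues, so it centralizes no nontrivial unipotent element. This is a contradiction.

Let $n=5$ and $8\mid q-\varepsilon$. Take $8\mid i-j$. Let $x$ lie in $SL_3^{-\varepsilon}(q)$ on the first three coordinates and have order $z$, where $z=z_6$ if $\varepsilon=+$ and $z=z_3$ if $\varepsilon=-$. Let $y$ be the element with $\alpha(y)=\beta(y)^{-1}$ of order $8$ and $e_1(y)=\dots=e_4(y)=1$. Then $\mu(xy)=1$, so some $g\in G$ has order $4pz$.

If $\varepsilon=-$, then $f$ is odd. So in both cases admissibility gives $g\in\Gamma$. The fixed space of the $z$-part of $g$ is $4$-dimensional of minus type, and the unipotent part has Jordan blocks of sizes $3$ and $1$ on it. So after rescaling, $g$ is an isometry whose semisimple part has eigenvalues $\pm1$ on this space. On the orthogonal complement, its order divides $q^3+\varepsilon\equiv2\pmod4$. This is again a contradiction.

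Let $n=3$ and suppose that $D=1$. The kernel of $\mu$ on $T$ contains an element of order $(q^2-1)_{2'}$, because the Sylow subgroups of $T$ for odd primes dividing $q-\varepsilon$ are homocyclic of rank $2$. If $d=2$, this kernel contains the Sylow $2$-subgroup. If $d=4$, take $i-j\equiv4\pmod8$ and $(a,b)=(c^{j/2},c^{-i/2})$, where $|c|=(q-\varepsilon)_2$. The corresponding $2$-element $x$ has order $(q^2-1)_2/2$, which exceeds the order of $e_n=a/b$.

In both cases some $g\in G$ has order $2p(q^2-1)/d$, and this number is not in $\omega(S)$. Note that $z_1z_2$ divides $|g|$, and that $k(g)\le3$ by admissibility.

- If $k(g)=3$, the smaller group has no element of order $z_1z_2$.
- If $k(g)=2$, the $z_2$-part is regular in the smaller group.
- If $g\in\Gamma\setminus I$, note that a nonregular real semisimple element of odd order has order dividing $q-1$ or $q+1$.

Each case is impossible, so (c) holds.

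**Symplectic and orthogonal groups, $q$ even.** Let $S=S_4(q)$ and $k=|G:S|_2$. The $2$-elements of $G$ have order at most $4k$. Write $\sigma=\tau^k$. The group $\overline S_\tau$ is symplectic or Suzuki. It has an element $w$ of order $4$ that normalizes a $\tau$-stable maximal torus $\overline T$, with $w^2$ inverting $\overline T$.

On $\overline S_{\sigma w}\simeq S$, the map $\tau$ induces an automorphism $y$ with $y^k=w^{-1}$. As $\operatorname{Out}S$ is cyclic, $y\in G$. It has order $4k$, and $\langle y\rangle$ is semiregular on $\overline T_{\sigma w}\ne1$. So $S$ acts trivially and $2(q^2+1)\in\omega(G)$. This contradicts the bound in Lemma 3.1.

Let $S=S_6(q)$, so that $q\ge4$. We have $L(\lambda+\omega_3)=L(\lambda)\otimes L(\omega_3)$ for restricted $\lambda$ in the span of $\omega_1,\omega_2$. By Lemma 4.2, either all nontrivial factors are $L(\omega_3)$, or none involves $\omega_3$. In the first case an element of order $z_6$ has a fixed vector, but $2z_6\notin\Omega$. In the second, restriction to $D_3$ shows that $V_0$ has a weight proportional to $e_3$. So an element of order $z_4$ in $Sp_4(q)$ has a fixed vector. Its centralizer in $\operatorname{Aut}S$ is $(q^2+1)\times SL_2(q)$, and Lemma 4.1 gives a contradiction.

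Let $S=O_8^+(2)$. If $|G:S|$ is odd, we get the new order $14$. If $|G:S|$ is even and $S$ acts faithfully, the Frobenius group $3^4{:}8\le Sym_3\wr Sym_4$ gives the new order $16$. Otherwise (b) holds.

In the remaining cases $S=S_{2n}(q)$ or $O_{2n}^\varepsilon(q)$ with $n\ge4$. In the symplectic case we take classes with respect to the algebraic subgroup $D_n$. Suppose first that all factors have class zero. Then $2m\in\omega(G)$ for every odd $m\in\omega(S)$. This fails for the following values:

- $m=z_{2n}$ in $S_{2n}(q)$ and $O_{2n}^-(q)$;
- $m=t_n^*$ in $O_{2n}^+(q)$ with $n$ odd;
- $m=z_{n+2}z_{n-2}$ in $O_{2n}^+(q)$ with $n\ge6$ even;
- $m=q^4-1$ in $O_8^+(q)$.

In the first three cases the elements are regular, have no eigenvalue $1$, and are not defined over $\sqrt q$. In the last, $2(q^4-1)\notin\omega(Sp_8(q))$ and Lemma 3.2(3) exclude $\Gamma$. An element with $k(g)>1$ and order divisible by $z_4$ has order dividing $6(q^2+1)$.

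So some factor has nonzero class. Let $j$ be the odd one of $n-1$ and $n-2$. Take $x\in SU_j(q)$ of order $z_{2j}$ if $q>2$, or if $S=O_{2n}^+(2)$ with $n$ even. Otherwise take $x\in SL_j(2)$ of order $z_j$. Let $E$ be the fixed space of $x$ in the natural module; it has dimension $2$ or $4$.

If $|G\cap\Gamma:S|$ is even, we may assume that $G$ contains the full isometry group. Let $y$ be a $2$-element of largest order among the isometries of $E$ that lie in $G$. By admissibility, $2|x||y|\notin\omega(G)$, so $y\ne1$.

The group $\langle y\rangle$ is semiregular on a nontrivial torus $K$ acting on $E$. Here $|K|=q\pm1$ if $\dim E=2$, and $|K|=q^2+1$ or $(q+1)^2$ if $\dim E=4$. Each nonzero class contains two minuscule weights that vanish on $x$ and differ on $K$. As $|K|$ is odd, some weight of $V_0$ vanishes on $x$ but not on $K$. Now Lemma 4.1 gives a contradiction. This proves Proposition 1.4. ∎

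### Proof of Proposition 1.5

Here $r\ne p$. Suppose that neither (a) nor (b) holds. Then either $S$ acts faithfully, or $S$ acts trivially and $r\nmid|D|$.

**Exceptional groups other than $E_7(q)$.** For ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$, $F_4$, ${}^2F_4$, let $(a,b)$ be respectively
$$(4,1),\quad(6,1),\quad(6,3),\quad(12,3),\quad(12,3),\quad(12,6).$$
For ${}^2F_4(8)$ take $z_{12}=37$. By Lemma 2.4 and the inclusion ${}^3D_4(q)<F_4(q)$, elements of orders $z_a$ and $z_b$ have fixed vectors when these primes differ from $r$. If $r\nmid\Phi_a(q)$, then $rz_a\notin\Omega$. Otherwise $rz_b\notin\Omega$. The one exception is $G_2(3^f)$ with $f$ odd and $r=2$. There the outer involutions have centralizer ${}^2G_2(q)$, and $2z_3\notin\Omega$.

Let $S=E_6^\varepsilon(q)$, which contains ${}^3D_4(q)\times\Phi_3(\varepsilon q)$ modulo the centre. If $r$ is odd and coprime to $\Phi_{12}(q)\Phi_3(\varepsilon q)$, then $rz_{12}$ is a new order. Suppose that $r$ divides this product. Trivial action gives the new order $rt_9$. For faithful action, the bound in Lemma 3.4 is attained in ${}^3D_4(q)$, and Lemma 2.4 gives a contradiction.

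Let $r=2$, and let $x$ of order $t_3$ centralize ${}^3D_4(q)$. Then $x$ normalizes, and acts nontrivially on, a unipotent radical. By the Hall–Higman–Shult theorem [As, (36.2)], an element of odd prime order acting nontrivially on a $p$-group with $p$ odd has a fixed vector in any faithful module in coprime characteristic. So $C_V(x)\ne0$, and Lemma 2.4 yields $2t_3z_{12}\in\omega(G)$. The involution of such an element is a graph automorphism. In its centralizer, an element of order $z_{12}$ commutes with no element of order $t_3$, a contradiction.

Let $S=E_8(q)$. Trivial action gives a new order $rz_{30}$ or $rz_{24}$. For faithful action, apply Lemma 2.3 to the subgroup of type $SL_9(q)$. If $r=3$, an element of order $(q^6-1)_3$ is good, contrary to Lemma 3.4. Otherwise an element of order $\operatorname{lcm}(z_4z_8,(q^8-1)_r)$ is good. But $8r$ is not admissible, and a torus whose order is divisible by $z_4z_8$ has exponent dividing $q^8-1$.

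**The groups $O_{2n+1}(q)$, faithful action.** The unipotent radical $U$ of the stabilizer of a singular point is a quadratic space of dimension $2n-1$. The characters of $U$ occurring in $V$ correspond to a set of vectors. This set is invariant under the Levi subgroup and contains a nonzero vector.

Let $n\ge3$, and write $U=U_0\perp U_1$ with $U_0$ of minus type and dimension $2n-2$. An element of $G$ whose order is divisible by $pz_{2n-2}$ lies in $I$. It is conjugate to $sv$, where $\langle s\rangle$ is semiregular on $U_0$ and trivial on $U_1$, and $v\in U_1$. Every nonzero orbit meets $U_0$, so all such elements are good by Lemma 2.1. One of largest order contradicts $(*)$.

**The groups $L_2(q)$ and $S_4(q)$.** For $L_2(q)$, elements outside $I$ have order at most $k(q^{1/k}+1)$ for some $k>1$. It follows that
$$r|D|(q-1)/d\notin\omega(G),\qquad\text{and}\qquad r(q\pm1)/d\notin\omega(G)\ \text{ if }r\nmid|D|,$$
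except that $8\in\omega(M_{10})$. The first statement and Lemma 2.3 exclude faithful action. The second excludes trivial action, as $r$ is coprime to one of $(q\pm1)/d$. For $G=M_{10}$ and $r=2$, some element of the subgroup $3^2$ has a fixed vector, but $6\notin\omega(G)$.

For $S_4(q)$ with $q\ge4$, Lemma 3.1 similarly gives $r(q^2\pm1)/d\notin\omega(G)$ unless $r=|D|=2$. Apart from that case, trivial action is excluded as above, and faithful action by the Frobenius subgroup $q^2{:}(q^2-1)/d$ of $L_2(q^2)$.

If $r=|D|=2$, use the argument for $O_{2n+1}(q)$ with $U_0$ a hyperbolic plane. It gives a good element of order $p(q-1)$. Orders divisible by $p$ in $SO_5(u)$ divide $p(u\pm1)$ or $9$, and with Lemma 3.1 this shows that $2p(q-1)\notin\Omega$.

**The groups $L_3^\varepsilon(q)$.** Under trivial action, Lemma 3.3(3) forces $r$ to divide $|T_2\cap S|$, so $r\nmid|T_3\cap G|$. Then $rt_3$ is a new order if $r$ is odd, and $2t_3^*$ if $r=2$. Let the action be faithful. By Lemmas 2.3 and 3.3(3), a generator of $T_2\cap G$ gives a contradiction unless $\varepsilon=-$ and $T_2\le G$. So assume this.

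Let $r\nmid q^2-1$. If $r\nmid f$, then $2r\notin\Omega$. If $r\mid f$, then $r\ge5$ and $rz_1\notin\Omega$. Elements of orders $2$ and $z_1$ have fixed vectors, by a four-group and by Lemma 2.3 respectively.

So $r\mid q^2-1$. By Lemmas 2.3 and 3.4, $q+1$ is a power of $r$. The case $r=2$ is treated at the end of the proof. Otherwise $p=2$, and either $r=q+1\ge5$ or $q=8$.

If $q=8$ and $3$ divides $|G:I|$, the Frobenius subgroup $19{:}9$ gives $27$, contrary to Lemma 3.4. In the other cases $|G:G\cap I|$ is a power of $2$. Let $Q$ be a Sylow $2$-subgroup of $S$, and take an irreducible $Q$-submodule that is nontrivial on $Z(Q)$. Some element of order $4$ acts on it as a nonscalar involution. So some $g\in G$ has order $4r$, and $g\notin I$. Its $r$-part is real. If $k(g)>1$, then $r$ divides $u^2-1$, where $u^2-1\mid q-1$. If $k(g)=1$, then $g^2$ is real of order $2r$. Both are impossible.

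**The remaining groups, $r$ odd.** Consider the following table.

| $S$ | $m_1$ | $N_1$ | $m_2$ | $N_2$ |
|---|---|---|---|---|
| $L_n(q)$; $U_n(q)$, $n$ odd | $t_{n-1}$ | $\lvert T_{n-1}\cap G\rvert$ | $t_n$ | $\lvert T_n\cap G\rvert$ |
| $U_n(q)$, $n$ even | $t_n$ | $\lvert T_n\cap G\rvert$ | $t_{n-1}$ | $\lvert T_{n-1}\cap G\rvert$ |
| $S_{2n}(q),O_{2n+1}(q)$, $n$ odd | $z_n$ | $q^n-1$ | $z_{2n}$ | $q^n+1$ |
| $S_{2n}(q),O_{2n+1}(q)$, $n$ even | $z_{n-1}$ | $(q^{n-1}-1)(q+1)$ | $z_{2n}$ | $q^n+1$ |
| $O_{2n}^+(q)$, $n$ odd | $z_n$ | $q^n-1$ | $z_{2n-2}$ | $(q^{n-1}+1)(q+1)$ |
| $O_{2n}^+(q)$, $n$ even | $z_{n-1}$ | $q^{n-1}-1$ | $z_{2n-2}$ | $q^{n-1}+1$ |
| $O_{2n}^-(q)$ | $z_{2n-2}$ | $(q^{n-1}+1)(q-1)$ | $z_{2n}$ | $q^n+1$ |
| $E_7(q)$ | $z_7$ | $q^7-1$ | $z_{14}$ | $q^7+1$ |

Exclude for now the case where $S=O_8^+(q)$, $r=3$ and $G$ contains a triality automorphism. By admissibility, an element of $G$ of order $\operatorname{lcm}(m_i,r^a)$ lies in $I$ (for $O_8^+(2)$, see [At]). The centralizer of its $m_i$-part then shows that $r^a\mid N_i$.

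Every odd common prime divisor of $N_1$ and $N_2$ divides $|D|$, so the action is not trivial. By Lemma 2.3, applied to $SL_8(q)$ in the case of $E_7(q)$, there is a good element of order $\operatorname{lcm}(m_1,(N_1)_r)$. This is a contradiction, except in the following three cases.

*(i) $S=S_{2n}(q)$, $n$ is even, and $r\mid q+1$.* A transvection $v$ has a fixed vector. For even $q$ this is clear. For odd $q$, the characters of the Siegel radical correspond to quadratic forms in $n\ge4$ variables, and these are isotropic. By Lemma 2.3, an element of order $z_{n-1}$ has a fixed vector in every nonzero $Sp_{2n-2}(q)$-module, in particular in $C_V(v)$. So $rpz_{n-1}\in\omega(G)$. In $I$, and in the group over $\sqrt q$ that arises when $p=k(g)=2$, this forces $r\mid(q^{n-1}-1)(q-1)$, which is false.

*(ii) $S=U_n(q)$, $n\ge5$ is odd, and $q+1$ is a power of $r$.* Let $j$ be the largest power of $r$ less than $n$. By Lemma 3.4, it suffices to find a good element of order $(q^j+1)_r$. If $j=1$, use a Borel subgroup of $SL_2(q^2)$. If $j>1$, take such an element in the stabilizer of an isotropic point in $SU_{j+2}(q)$. Lemma 2.2 applies unless $q^j+1$ is a power of $r$, that is, unless $q=2$, $j=3$ and $n\le9$.

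For $n=7,9$, take an element of order $9$ in $SU_6(2)$ normalizing $2^{1+6}\circ Q_8$, and acting with order $9$ on the first factor and order $3$ on the second. By Lemmas 2.2 and 2.1(2), it is good.

For $G=U_5(2).2$, let $x\in T_4$ have order $5$. The subgroup $C$ of order $3$ acts nontrivially on the spaces $W_\chi$ in the proof of Lemma 2.3, hence on $C_V(x)$. An outer involution centralizing $x$ inverts $C$, so it has eigenvalue $1$ on $C_V(x)$. This gives the new order $30$.

*(iii) $S=O_8^+(q)$, $r=3$, and the action is faithful.* The unipotent radical of a point stabilizer is $U_4\perp U_2$, with summands of minus type. Let $x$ of order $z_4$ act on $U_4$. Let $y$ of order $(q^2-1)_3$ act as a scalar if $3\mid q-1$, and on $U_2$ otherwise. Every nonzero orbit contains a vector with both components nonzero, so $xy$ is good.

Hence some $g\in G$ has order $3z_4(q^2-1)_3$. The centralizers in $I$ and Lemma 3.2(3) force $k(g)=3$. Then $\langle g\rangle\cap I$ lies in a torus of order $\Phi_{12}(q^{1/3})$, so $|g|_3=3$, a contradiction.

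**The remaining groups, $r=2$, trivial action.** Here $|D|$ is odd. In type $A$, Lemma 3.3(1) shows that $n$ is even and $|T_{n-1}\cap G|$ is even; in particular $S\ne U_4(3)$. Then $|T_n\cap G|$ is odd, contrary to Lemma 3.3(2).

In the other types $D=1$, and we choose $m$ as follows.

- For $S_{2n}(q)$, $O_{2n+1}(q)$ and $E_7(q)$ (with $n=7$): $z_{2n}$ if $q^n\equiv1\pmod4$, and $z_n$ otherwise.
- For $O_{2n}^-(q)$ with $n$ even: $z_{2n}$.
- For $O_{2n}^\varepsilon(q)$ with $n$ odd: $t_n^*$ if $8\nmid q-\varepsilon$. Otherwise $z_{2n-2}s$, where $s$ is a prime dividing $(q+\varepsilon)/2$.
- For $O_{2n}^+(q)$ with $n\ge6$ even and $a,b=n/2\pm1$: $z_az_b$ if $q^a\equiv3\pmod4$, and $z_{2a}z_{2b}$ otherwise.
- For $O_8^+(q)$: $z_6$ if $q\equiv1\pmod 4$, and $z_3$ otherwise.

In each case an element of order $m$ has a torus of odd order as its centralizer in $S$. Either $f$ is odd or Lemma 3.1 excludes $k(g)=2$. Graph involutions are excluded by Lemma 3.2(2), or for $O_8^+(q)$ by the failure of (b). Thus $2m\notin\omega(G)$.

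**The remaining groups, $r=2$, faithful action.** For $L_n(q)$ with $n$ even, use $T_{n-1}\cap G$ with Lemmas 2.3 and 3.3(1). For $U_n(q)\ne U_4(3)$ with $n$ even, use $T_n\cap G$ with Lemmas 2.3 and 3.3(2).

In all other cases Lemma 3.4 applies, so it suffices to find a good element of order $(q^m-1)_2$. If $S$ has a subgroup of type $SL_{m+1}(q)$, Lemma 2.3 provides one. Two cases remain.

*(i) $S=O_{2m+2}^-(q)$.* Let $m\ge4$, and let $U$ be the unipotent radical with Levi subgroup $GL_m(q)\times SO_2^-(q)$. Take a $2$-element $g=(x,y)$ with $|x|=(q^m-1)_2$, and let $z$ be the involution of $\langle g\rangle$. The group $Z(U)$ has a subgroup $K$ on which $g$ acts with eigenvalue $x^{1+q^2}$. The nontrivial characters of $K$ have stabilizer $\langle z\rangle$ in $\langle g\rangle$. As $[U,z]=U$, the element $z$ acts nontrivially on their eigenspaces, so $g$ is good.

For $m=2$ we need only consider $U_4(3)$. An element $g\in SU_3(3)$ of order $8$ normalizes $Q=3^{1+2}\circ3^{1+2}$ and inverts $Z(Q)$, and $g^2$ acts with order $4$ on each factor. So $g$ is good by Lemmas 2.1 and 2.2.

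*(ii) $S=U_n(q)$ with $n\ge3$ odd.* Lemma 2.3, applied to $SU_{m+1}(q)$, works unless $q$ is a Mersenne prime. In that case $G=S.2$ has the same spectrum as $S$, by [Gr17] (see [GMSVY, Lemma 2.2]). By Theorem A, $n=3$ and $q\ge7$ is special.

An element of order $q^2-q+1$ has no fixed vector, so $V_0$ is a Weil module [TZ, Corollary 5.3]. As $q+1$ is a power of $2$, this means that $V_0$ is the unique nontrivial composition factor, of dimension $q^2-q$, of the Weil module $M$ of $GU_3(q)$ of dimension $q^3$.

Let $B=\langle a_1\rangle\times\langle a_2\rangle\times\langle a_3\rangle$ be the diagonal torus of order $(q+1)^3$. By Lemma 2.2, $M|_B\simeq\mathbb FB/J$, where $J=(N_{a_1},N_{a_2},N_{a_3})$. Put
$$z=a_1a_2a_3,\qquad h=a_1a_2^{-1},\qquad c=a_1a_2a_3^{-2}.$$
Then $N_hN_z\mathbb FB$ is the regular module of the cyclic group $B/\langle z,h\rangle=\langle t\rangle$ of order $q+1$. On it $a_1,a_2,a_3$ act as $t,t,t^{-2}$.

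The ideal $J$ is annihilated by $\prod(a_i-1)$, which acts on this module as a unit times $(t-1)^4$. So $N_hN_zM$ is a uniserial $\langle t\rangle$-module of dimension at least $q-3\ge4$. Therefore $c$, which acts as $t^6$, is nontrivial on it. The $S$-module $N_zM$ is thus nontrivial. It has dimension $q^2-q$, so it is isomorphic to $V_0$.

Let $\gamma\in G$ be an outer involution mapping $a_1,a_2,a_3$ to $a_2^{-1},a_1^{-1},a_3^{-1}$. Put $s=a_1a_3^{-1}$ and $g=\gamma s$. Then $g^2=h$ and $[g,s]=c^{\pm1}$. Hence $g$ acts nontrivially on $N_hV$, that is, $g$ is good. Its order is $2(q+1)=(q^2-1)_2$, contrary to Lemma 3.4. This proves Proposition 1.5 and Theorem 1.1. ∎

## 5. Groups that are not recognizable among covers

**Lemma 5.1.** *Let $n\ge3$, let a prime $r$ divide $(n,u-\eta)$, and let $y\in PGL_n^\eta(u)$. If $n-1$ is a power of $p$, assume that $y$ is not regular unipotent. Then the coset $yL_n^\eta(u)$ contains an element whose order is divisible by $|y|$ and which commutes with an element of order $r$.*

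*Proof.* Let $Y$ be a lift of $y$. If $Y$ is decomposable (orthogonally, when $\eta=-$), it commutes with a nonscalar element of order $r$. Otherwise its eigenvalues form one orbit of length $j$ under $a\mapsto a^{\eta u}$, with Jordan blocks of size $b=n/j$.

If $j=1$, replace $Y$ by $J_{n-1}\oplus1$. If $r\mid j$, then $y$ commutes with a cyclic group of order $(u^j-\eta^j)/(u-\eta)$, which is divisible by $r$. In the remaining case $b,j\ge2$ and $b+j<n$. Let $s\in GL_j^\eta(u)$ have the same eigenvalues as $Y$. Replace $Y$ by the decomposable matrix $s^{\eta u-1}\oplus J_b\oplus\operatorname{diag}(\det Y,1,\dots,1)$. ∎

**Proof of Theorem 1.3.** We first treat the three groups in $\mathcal E$ not covered by Theorem A.

The odd element orders of $G=L_3(4).2^2$ are $1,3,5,7$, and $6,10,14\in\omega(G)$. So $\omega(G\times2)=\omega(G)$.

For $U_3(3).2=G_2(2)$, take the $6$-dimensional module over $\mathbb F_2$. Only the orders $7,8,12$ matter. Elements of order $8$ are not good, by dimension. Elements of order $7$, and the $3$-parts of elements of order $12$, have no fixed vectors.

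For $G=U_4(2).2$, take the semilinear action on $\mathbb F_4^4$. Here $\omega(G)=\{1,\dots,6,8,9,10,12\}$, so only the orders $8,9,10,12$ matter. Elements of orders $5$ and $9$ have no fixed vectors.

A good element of order $12$ would have a $3$-part with a $2$-dimensional fixed space. The centralizer of that $3$-part has a four-group as its Sylow $2$-subgroup, so this is impossible. If $g$ of order $8$ were good, then $g^2$ would be regular unipotent. It would have a Jordan block of size $4$ on the $6$-dimensional orthogonal module. That module extends to $G$, and squares in $GL_6(2)$ have unipotent blocks of size at most $3$. So $(*)$ holds.

Now let $G\notin\mathcal E$. Since $I/S$ is cyclic in type $A$, a prime $r$ dividing $|D|$ has the property that $G$ contains all elements of order $r$ in $I$.

Suppose that (c) holds with $S$ acting faithfully. By Lemma 5.1, $2m\in\omega(G)$ for all odd $m\in\omega(S)$, except possibly for $m=9$ when $p=3$. In that case consider $A_4\times A_4\le\Omega_3(q)\times\Omega_3(q)\le S$. The module $V$ is the sum of the fixed spaces of the three involutions of the first factor. The four-group of the second factor acts nontrivially on one of these spaces. So $18\in\omega(G)$ by Lemma 2.1. Thus (c) implies the condition in (1). For the socles listed in (1), case (a) also implies this condition, since it forces $r=2$.

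Conversely, for these socles $G/S$ has a normal Sylow $2$-subgroup with cyclic quotient. On a faithful one-dimensional module of this quotient in characteristic $2$, the good elements are exactly the elements of odd order in $S$. So the condition in (1) gives $(*)$. Together with Theorem 1.1, this proves (1) and the general criterion.

In (2), necessity follows from Corollary 1.2. Let $r$ divide $|D|$, and let $Z\le D$ have order $r$. We claim that $\omega(Z\rtimes G)=\omega(G)$. The good elements are the $r'$-elements $g$ that centralize $Z$. No power of such an element lies in $\Gamma\setminus I$, because elements of $\Gamma\setminus I$ have even order and invert $Z$.

After replacing $g$ by another generator of $\langle g\rangle$, we have $g\in I\psi$. Here $\psi$ is a standard Steinberg endomorphism with $\psi^k=\sigma$ and $\overline S_\psi=PGL_n^\eta(u)$. As $\psi$ centralizes $Z$, the prime $r$ divides $(n,u-\eta)$.

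Shintani descent [Ha] is a bijection $g\mapsto y$ from the $I$-classes in $I\psi$ to the classes of $\overline S_\psi$. It satisfies $|g|=k|y|$ and $C_I(g)\simeq C_{\overline S_\psi}(y)$. Moreover, the coset $yL_n^\eta(u)$ determines $Sg$ up to conjugacy. By Lemma 5.1, $Sg$ contains an element whose order is divisible by $|g|$ and which commutes with an element of order $r$ in $I$. That element lies in $G$, so $r|g|\in\omega(G)$. ∎

Thus case (a) of Theorem 1.1 occurs in unbounded rank. Case (b) occurs for $O_8^+(2).2$ with $V$ trivial, since this group has elements of orders $14$, $18$ and $30$.

For (c) we use a module of the kind that Zavarnitsine [Za2] proposed for the simple group $L_4(13^{24})$. That example is erroneous [GS], but the idea works for $PGL_4(q)$.

**Proposition 5.2.** *For infinitely many primes $p$, the group $G=PGL_4(p^6)$ has a faithful $96$-dimensional module $V$ in characteristic $p$ with $\omega(V\rtimes G)=\omega(G)$.*

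*Proof.* Let $q=p^6$ with $p\equiv1\pmod{12}$, and let $E$ be the natural module. Put
$$V=E\otimes E^{(p^3)}\otimes(\Lambda^2E)^{(p)}\otimes{\det}^{-(1+2p+p^3)/4}.$$
Unipotent elements have Jordan blocks of size at most $11<p$ on $V$, so every good element is semisimple. Also $p(q^2-1)\in\omega(G)$. A semisimple element whose order does not divide $q^2-1$ has a power of one of two kinds: of prime order $t>3$ dividing $q^2+1$ or $q^2+q+1$, or of order $3(q-1)_3$. We show that such powers have no fixed vectors.

In the first case, a fixed vector gives $P(p)\equiv0\pmod t$ for one of finitely many polynomials
$$P(X)=A(X^6)+X^3B(X^6)+XC(X^6),$$
which do not depend on $p$.

Let $t\mid q^2+1$. At a complex root of $X^{12}+1$, the terms $A$ and $B$ are fourth roots of unity, and $C$ is a sum of two distinct fourth roots of unity. The first two terms of $P$ have a sum of absolute value $\sqrt{2\pm\sqrt2}$, while the third has absolute value $0$ or $\sqrt2$. So $P\ne0$ there.

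Let $t\mid q^2+q+1$, and let $\zeta$ be a primitive cube root of unity. At a root $X$ of $X^{12}+X^6+1$, the terms $A$, $B$, $C$ and $X^3$ lie in $\mathbb Q(\zeta)$, but $X$ does not. Also $C$ is a sum of two distinct elements of $\{0,1,\zeta,\zeta^2\}$, so $C\ne0$. Again $P\ne0$.

Hence $t$ divides one of finitely many nonzero resultants. By Dirichlet's theorem, we can choose infinitely many $p$ congruent to $1$ modulo $12$ and modulo all these resultants. For such $p$, no prime $t>3$ of this kind exists.

An element of order $3(q-1)_3$ lifts to a matrix with eigenvalues $x,x\zeta,x\zeta^2,1$, where $x$ has the same order and $\zeta$ is now a cube root of unity in characteristic $p$. Its eigenvalues on $V$ have the form $x^e\zeta^i$, where
$$e=a+bp^3+cp-3(1+2p+p^3)/4,\qquad a,b\in\{0,1\},\ c\in\{1,2\}.$$
If $a+b+c\ne3$, then $3\nmid e$. Otherwise $e\equiv c(p-1)\pmod{3(p-1)_3}$. In both cases $(q-1)_3=3(p-1)_3$ does not divide $e$, so no eigenvalue equals $1$. ∎

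## References

[As] M. Aschbacher, *Finite Group Theory*, 2nd ed., Cambridge Univ. Press, 2000.

[At] J. H. Conway et al., *Atlas of Finite Groups*, Clarendon Press, 1985.

[Bu1] A. A. Buturlakin, Spectra of finite linear and unitary groups, *Algebra Logic* 47 (2008).

[Bu2] A. A. Buturlakin, Spectra of finite symplectic and orthogonal groups, *Siberian Adv. Math.* 21 (2011).

[De] D. I. Deriziotis, *Conjugacy classes and centralizers of semisimple elements in finite groups of Lie type*, Univ. Essen, 1984.

[DF] D. I. Deriziotis, A. P. Fakiolas, The maximal tori in the finite Chevalley groups of type $E_6$, $E_7$ and $E_8$, *Comm. Algebra* 19 (1991).

[DM] D. I. Deriziotis, G. O. Michler, Character table and blocks of finite simple triality groups ${}^3D_4(q)$, *Trans. Amer. Math. Soc.* 303 (1987).

[GKY] M. A. Grechkoseeva, A. S. Kondrat'ev, N. Yang, On primes not adjacent to 2 in the prime graphs of almost simple groups, arXiv:2611.23766.

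[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[GMSVY] M. A. Grechkoseeva, V. D. Mazurov, W. Shi, A. V. Vasil'ev, N. Yang, Finite groups isospectral to simple groups, arXiv:2111.15198.

[Gr11] M. A. Grechkoseeva, On element orders in covers of finite simple classical groups, *J. Algebra* 339 (2011), 304–319.

[Gr15] M. A. Grechkoseeva, On element orders in covers of finite simple groups of Lie type, *J. Algebra Appl.* 14 (2015), 1550056; arXiv:1401.7462.

[Gr17] M. A. Grechkoseeva, On orders of elements of finite almost simple groups with linear or unitary socle, *J. Group Theory* 20 (2017).

[GS] M. A. Grechkoseeva, S. V. Skresanov, On element orders in covers of $L_4(q)$ and $U_4(q)$, *Sib. Èlektron. Mat. Izv.* 17 (2020), 585–589.

[GSV] M. A. Grechkoseeva, A. M. Staroletov, A. V. Vasil'ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754.

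[GT] R. M. Guralnick, P. H. Tiep, Finite simple unisingular groups of Lie type, *J. Group Theory* 6 (2003).

[GV] M. A. Grechkoseeva, A. V. Vasil'ev, On recognition by spectrum for almost simple groups with abelian Sylow 2-subgroups, arXiv:2612.09292.

[Ha] S. Harper, Shintani descent, simple groups and spread, arXiv:2008.02558.

[MM] V. D. Mazurov, A. R. Moghaddamfar, Recognizing by spectrum for the automorphism groups of sporadic simple groups, arXiv:1506.03630.

[Pr] A. A. Premet, Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic, *Math. USSR-Sb.* 61 (1988).

[TZ] P. H. Tiep, A. E. Zalesski, Hall–Higman type theorems for exceptional groups of Lie type, I, arXiv:2106.03224.

[Za1] A. V. Zavarnitsine, Properties of element orders in covers for $L_n(q)$ and $U_n(q)$, *Siberian Math. J.* 49 (2008), 246–256.

[Za2] A. V. Zavarnitsine, Exceptional action of the simple groups $L_4(q)$ in the defining characteristic, *Sib. Èlektron. Mat. Izv.* 5 (2008), 65–74.

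[ZM] A. V. Zavarnitsine, V. D. Mazurov, Element orders in coverings of symmetric and alternating groups, *Algebra Logic* 38 (1999).
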